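\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,bbm,float}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbbm 1}\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\id}{\mathrm{id}}\newcommand{\ev}{\mathrm{ev}}

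\title{Modular fusion categories with at most four twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify modular fusion categories with at most four distinct twists up to braided equivalence, with no assumption on rank or unitarity. If the twists form the group of third or fourth roots of unity, the category is a factor of a twisted double of a finite $p$-group. Every other example is one of $103$ sporadic categories or lies in an explicit infinite family. This extends Schopieray's classification for at most three twists and answers his question about prime categories with incomplete sets of twists.
\end{abstract}

\section{Introduction}

The modular data $S,T$ of a modular fusion category gives, after rescaling, a congruence representation of $\SL(2,\Z)$ \cite{NS10,DLN}. This is the basis of the classification of modular data by rank \cite{BNRW2,NRWW,NRW}. A much weaker hypothesis than a bound on the rank is a bound on the size of the set $\Theta$ of distinct twists, the eigenvalues of $T$. Write $\mu_m$ for the group of $m$th roots of unity. Wan and Wang \cite{WW} treated $\Theta=\mu_2$. Schopieray \cite{Sch} treated $|\Theta|\leq3$, and found finitely many categories apart from those with $\Theta=\mu_2$ or $\mu_3$.

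Theorem \ref{main} gives the classification for $|\Theta|\leq4$. The cases $\Theta=\mu_3,\mu_4$ contain the doubles of all finite groups of exponent $3$ and $4$; as in \cite{Sch}, we reduce them to finite groups and do not enumerate them. Everything else is listed in Figures \ref{fam} and \ref{spor}, as braided categories and not only as modular data. Among the sporadic examples are the simple current quotients of $\mathfrak{sl}_2$ at level $16$, $\mathfrak{sl}_3$ at level $9$ and $\mathfrak{sl}_5$ at level $5$, which are known for their exceptional symmetries \cite{EM}. The proof does not rely on the classification in \cite{Sch}, and it supplies four categories absent from the table given there (Note \ref{corr}).

Schopieray asked whether there are infinitely many prime modular fusion categories with a fixed Frobenius--Schur exponent $N$ and $\Theta\neq\mu_N$. There are: the doubles of the groups $C_3^m\rtimes C_2$ are examples. Corollary \ref{prime} determines all such families with four twists, the least possible number.

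Like \cite{BNRW2,NRWW,Sch}, we start from the list of small congruence representations. The difficulty is that they can occur with unbounded multiplicity. We work instead with the subrepresentation generated by the unit object, which is multiplicity-free and still detects every twist. Galois symmetry and the second Frobenius--Schur indicator then recover the rest of the modular data or force the dimension to be an integer. No computer calculation is needed.

Section \ref{prelim} collects background and examples, Section \ref{cong} studies this subrepresentation, and Section \ref{four} proves the classification. Appendix \ref{app} shows that the seven quantum group categories of Figure \ref{Ank} are determined by their modular data.

\section{Modular fusion categories}\label{prelim}

We work over $\C$ and refer to \cite{EGNO} for standard facts. Put $\zeta_m=\exp(2\pi i/m)$ and $\varphi=(1+\sqrt5)/2$. The symbol $\eta_m$ denotes any primitive $m$th root of unity, and we abbreviate $\omega=\eta_3$ and $\zeta=\eta_5$. The pointed category of a metric group $(A,q)$ is $\cC(A,q)$. A modular subcategory is always a Deligne factor.

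\subsection{Modular data}

A simple object $X$ of $\cC$ has dimension $d_X$ and twist $\theta_X$. Let $\cC_\theta$ be the set of simple objects of twist $\theta$, let $N$ be the order of $T$, and put
\[
D=\sum_Xd_X^2,\qquad f_X=D/d_X^2,\qquad \tau_{\pm1}=\sum_Xd_X^2\theta_X^{\pm1},\qquad \kappa=\tau_1/\tau_{-1}.
\]
For each root of unity $\kappa$ fix a sixth root $\gamma$, with $\gamma=1$ if $\kappa=1$. Choose the sign of $\sqrt D$ so that $\tau_1=\gamma^3\sqrt D$. Then $s=S/\sqrt D$ and $t=\gamma^{-1}T$ define a unitary representation $\rho$ of $\SL(2,\Z)$, with $(st)^3=s^2$ the duality permutation. We write $e_X$ for the standard basis vectors, and call $\cC$ \emph{integral} if all $d_X\in\Z$.

\begin{itemize}
\item[(M1)] The $f_X$ are algebraic integers, and $\FP(\cC)$ is one of them. We have $D\leq\FP(\cC)$, with equality if $\FP(\cC)\in\Z$. In case of equality $|d_X|=\FP(X)$, and some spherical structure has positive dimensions \cite[Chapter 9]{EGNO}.
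\item[(M2)] The $d_X$ are real elements of $\Q(\zeta_N)$ \cite{NS10}, so $\cC$ is integral if $N$ divides $4$ or $6$. The same prime ideals divide $D$ and $N$ \cite[Theorem 3.9]{BNRW1}.
\item[(M3)] The kernel of $\rho$ is a congruence subgroup. For $\sigma\in\mathrm{Gal}(\overline\Q/\Q)$ we have $\sigma(s)=sh_\sigma$, where $h_\sigma$ is the image under $\rho$ of an element of $\SL(2,\widehat\Z)$ depending only on $\sigma$. Moreover $h_\sigma e_X=\pm e_{\hat\sigma X}$ for a permutation $\hat\sigma$, and $t_{\hat\sigma X}=\sigma^2(t_X)$ \cite[Theorem II]{DLN}. In particular $f_{\hat\sigma X}=\sigma(f_X)$, and $\cC$ is integral if and only if every $\hat\sigma$ fixes $\one$.
\item[(M4)] The indicator $\nu_n(X)$, the trace of rotation on $\Hom(\one,X^{\otimes n})$, is given by \cite[Theorem 7.5]{NS07}
\begin{equation}\label{nu}
\nu_n(X)=\frac1D\sum_{Y,Z}N_{XY}^Zd_Yd_Z(\theta_Y/\theta_Z)^n .
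\end{equation}
We have $\nu_2(X)=\pm1$ if $X\cong X^*$, and $\nu_2(X)=0$ otherwise.
\end{itemize}
The Verlinde formula turns \eqref{nu} into
\begin{equation}\label{nuvec}
\sum_X\nu_n(X)e_X=s^{-1}y_n,\qquad y_n=\sum_M\frac{|(sT^ns)_{M\one}|^2}{s_{M\one}}\,e_M .
\end{equation}
When dimensions are positive, \eqref{nu} says that $\nu_2(X)/d_X$ is the mean of $\mathrm{Re}\,(\theta_Y/\theta_Z)^2$ for the probability measure $\mathbb P_X(Y,Z)=N_{XY}^Zd_Yd_Z/(Dd_X)$. Under this measure $Y$ has distribution $d_Y^2/D$.

A change of spherical structure replaces $\theta_X$ by $\theta_{a\otimes X}/\theta_a$ for an invertible object $a$. So $|\Theta|$, and the condition $\Theta=\mu_m$, depend only on the braided category. They are also invariant under Galois conjugation.

\subsection{Gauging}\label{gauge}

Suppose $\cC$ has positive dimensions and $\mathrm{Rep}(G)\subset\cC$ is Tannakian. Then $\cC$ is the equivariantization of a braided $G$-crossed category $\cG=\bigoplus_g\cG_g$, and is called a \emph{gauging} of $\cG_1$. The category $\cG_1$ is modular, with dimension $D/|G|^2$ and the same central charge as $\cC$. If $\mathrm{Rep}(G)$ is maximal, $\cG_1$ is the \emph{core} of $\cC$ and has no nontrivial $G$-stable Tannakian subcategory \cite{DGNO}. For $H\leq G$, the category $\cC[H]=(\bigoplus_{h\in H}\cG_h)^H$ consists of the local modules over $\mathrm{Fun}(G/H)$, so its twists lie in $\Theta$. We write $\cC[g]$ for $\cC[\langle g\rangle]$. In (G2)--(G4) assume $\cG_1=\cC(A,q)$.

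\begin{itemize}
\item[(G1)] If $g\in G$ has order $m$, then $\Theta$ contains a coset of $\mu_m$. Indeed, in $\cC[g]$, tensoring with a character $\chi$ multiplies twists in degree $g$ by $\chi(g)$.
\item[(G2)] The component $\cG_g$ has $|A^g|$ simple objects, each of dimension $\sqrt{|A|/|A^g|}$. This is an integer if $\cC$ is integral. If $G$ acts trivially on $A$, then $\cG$ is pointed and its group is a central extension $\Gamma$ of $G$ by $A$. If moreover $G$ is cyclic, $\cC$ is pointed and its group maps onto $\Gamma$.
\item[(G3)] A subgroup of $A^G$ of order prime to $|G|$ lifts to a pointed subcategory of $\cC$ with the same quadratic form, because the obstructions are killed by both orders.
\item[(G4)] The category $\cG$ is determined by a homomorphism $G\to O(A,q)$, an element of an $H^2(G,A)$-torsor and an element of an $H^3(G,\C^\times)$-torsor. The obstructions to its existence lie in $H^3(G,A)$ and $H^4(G,\C^\times)$ \cite{ENO10}. For the trivial action, the second datum is the class of $\Gamma$. If $g$ has order $m$, changing the third datum by $\alpha$ multiplies $\theta^m$ in degree $g$ by $\alpha|_{\langle g\rangle}\in H^3(C_m,\C^\times)\cong\mu_m$.
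\item[(G5)] The map $\alpha\mapsto(g\mapsto\alpha|_{\langle g\rangle})$ identifies $H^3(C_2^n,\C^\times)$ with the polynomial functions $\mathbb F_2^n\to\mathbb F_2$ of degree at most $3$ vanishing at $0$. Indeed it sends the standard basis of cocycles $(-1)^{x_iy_jz_k}$ to the monomials; see \cite{GMN}.
\end{itemize}

\subsection{Examples}

\begin{example}\label{elem}
If $\Theta\subseteq\mu_2$, then $\nu_2(X)=d_X$ by \eqref{nu}, so every simple object is invertible and self-dual. Thus $\cC\simeq\cC(C_2^{2m},q)$ with $q$ valued in $\pm1$, and there are two such categories for each $m\geq1$ \cite{WW}. We call these and $\Vect$ \emph{elementary}.
\end{example}

\begin{example}\label{K}
Let $\cF_\zeta$ be the Fibonacci category with twists $1,\zeta$. Its nontrivial simple object has dimension $\varphi$ when $\zeta=\zeta_5^{\pm2}$. For $\eta=\eta_{16}$, let $\cI_\eta$ be the Ising category with positive dimensions and twists $1,-1,\eta$, and let $\psi$ be its fermion. Define $\cK_{\eta^2}$ to be the category of local modules over $\one\oplus\psi^{\boxtimes4}$ in $\cI_\eta^{\boxtimes3}\boxtimes\cI_{\eta^{-1}}$. It is not pointed, and has dimension $64$, central charge $\eta^2$ and twists $\pm1,\pm\eta^2$. We will see that it depends only on $\eta^2$.
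\end{example}

\begin{example}\label{M}
Let $g\in O(A,q)$ have order $\ell\in\{2,3\}$ prime to $|A|$, with $A^g=0$. By (G4) there are $\ell$ gaugings by $\langle g\rangle$. By (G2) and duality, the twists of each are $q(A)\cup\lambda\mu_\ell$ for some $\lambda$, and $\lambda^\ell$ runs over a coset of $\mu_\ell$ as the gauging varies. We claim that
\begin{equation}\label{lam}
\lambda^4=\kappa\quad(\ell=2),\qquad\lambda^9=\kappa^2\quad(\ell=3).
\end{equation}
Let $u=e_\one-e_\chi$ for a nontrivial character $\chi$ of $\langle g\rangle$. Then $s^{-1}u$ is supported in nontrivial degrees, so $tst^\ell s^{-1}u=\gamma^{-1-\ell}\lambda^\ell u$. The corresponding element of $\SL(2,\Z)$ has trace $2-\ell$. Its square is $-1$ for $\ell=2$ and its cube is $1$ for $\ell=3$, which proves \eqref{lam}.

If $\kappa=1$, exactly one gauging therefore has $\lambda^\ell=1$. We call it $\cM_\ell(A,q)$. For $\ell=2$ we have $g=-1$, and these are generalized metaplectic categories \cite{ACRW,Bis}. For $\ell=3$ we only use $A=\mathbb F_4^m$ with $q(x)=(-1)^{\sum x_j\bar x_j}$ and $\langle g\rangle=\mathbb F_4^\times$.
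\end{example}

\begin{example}\label{A}
Let $\cC(\mathfrak g,k)$ be the usual unitary category at level $k$, and let $\cA_{n,k}$ be the modularization \cite{Bru} of $\cC(\mathfrak{sl}_n,k)_{\mathrm{ad}}$. The notation $\cA_{n,k}$ will always refer to one of the seven cases in Figure \ref{Ank}. None has a nontrivial invertible object or integer Frobenius--Perron dimension.

In each of them every twist is attained by a self-dual simple object, except for those attained by exactly one of the following dual pairs. The weights $(3,0),(0,3)$ of $\cA_{3,k}$ have dimension a unit, $2+\sqrt2$ and $3+2\sqrt3$ for $k=4,5,9$ respectively. The weights $(4,1),(1,4)$ of $\cA_{3,5}$ have dimension $1+\sqrt2$.
\end{example}

\begin{figure}[H]
\[
\begin{array}{|c|c|l||c|c|l|}\hline
(n,k)&\text{Rank}&\text{Twists}&(n,k)&\text{Rank}&\text{Twists}\\\hline
(2,5)&3&1,\ \zeta_7^2,\ \zeta_7^6&(3,5)&7&1^{[2]},\ -1^{[2]},\ -i^{[2]},\ \zeta_8^3\\
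(2,7)&4&1,\ \zeta_3,\ \zeta_3^2,\ \zeta_9^2&(3,9)&9&1^{[2]},\ -1^{[2]},\ i^{[4]},\ \zeta_3^2\\
(2,16)&6&1,\ \zeta_3,\ \zeta_3^2,\ \zeta_9^{[3]}&(5,5)&10&1^{[2]},\ -1^{[6]},\ \zeta_5,\ \zeta_5^4\\
(3,4)&5&1,\ \zeta_7,\ \zeta_7^3,\ (\zeta_7^6)^{[2]}&&&\\\hline
\end{array}
\]
\caption{The categories $\cA_{n,k}$; brackets denote multiplicities}\label{Ank}
\end{figure}

\section{Congruence subgroup representations}\label{cong}

A \emph{$\kappa$-atom} is an irreducible congruence representation of $\SL(2,\Z)$ in which $s^2=1$ and $\gamma^{-1}$ is an eigenvalue of $t$. Its \emph{twists} are the eigenvalues of $\gamma t$.

\begin{lemma}\label{atoms}
In an irreducible congruence representation with at most four distinct $t$-eigenvalues, these eigenvalues are simple. The atoms with at most four twists are those of Figure \ref{atomfig}, and each is determined by $\kappa$ and its set of twists.
\end{lemma}

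\begin{figure}[H]
\[
\begin{array}{|c|c|c||c|c|c|}\hline
\text{Twists}&\text{Order of }\eta&\kappa&\text{Twists}&\text{Order of }\eta&\kappa\\\hline
\{1\}&&1&\{1,\eta\}\cdot\{1,\eta'\}&2,3,4,5&(\eta\eta')^3\\
\{1,\eta\}&2,3,4,5&-\eta^3&\mu_4&&\pm i\\
\{1,\eta,\eta^{-1}\}&3,5&1&\mu_5\setminus\{\eta\}&5&\pm\eta\\
\{1,-1,\eta\}&4,8,16&\eta^2&\{1,\eta,\eta^2,\eta^4\}&7&-1\\
\{1,\eta,-\eta\}&4,8,16&\eta^4&\{1,\eta,\eta^3,\eta^6\}&7&-\eta\\
\{1,\eta,\eta^2\}&5&\eta&\{1\}\cup\eta\mu_3&9&\pm1\\
\{1,\eta,\eta^3\}&7&\eta&\mu_3\cup\{\eta\}&9&\pm\eta^6\\\hline
\end{array}
\]
\caption{Atoms with at most four twists; $\eta'$ has order in $\{2,3,4,5\}$ prime to that of $\eta$}\label{atomfig}
\end{figure}

\begin{proof}
Let $\pi$ have dimension $d$, and let $c(x)$ be the dimension of the centralizer of $x$ in $\mathrm{End}(\pi)$. Scott's inequality \cite{Sco}, applied to $\mathrm{End}(\pi)$, gives $c(s)+c(st)+c(t)\leq d^2+2$. The operators $s,st,t$ have at most $2,3,4$ eigenvalues, so the three terms are at least $\lceil d^2/2\rceil$, $\lceil d^2/3\rceil$ and $d^2/4$. This forces $d\leq4$ and then $c(t)\leq d$, proving the first claim.

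Now $\pi$ is a tensor product of irreducible representations of coprime prime power levels. Those of dimension at most $4$ are known from \cite{NW} and tabulated in \cite{Eho} and \cite[Table A.1]{BNRW2}. For each $t$-eigenvalue $\lambda$ of $\pi$, put $\kappa=\pi(-1)\lambda^{-6}$. Tensoring with the character $t\mapsto(\gamma\lambda)^{-1}$ gives a $\kappa$-atom whose twists are the $t$-eigenvalues of $\pi$ divided by $\lambda$. Figure \ref{atomfig} is the table rewritten in this way.
\end{proof}

From now on $|\Theta|\leq4$. Let $P_\theta$ be the projection onto the $\theta$-eigenspace of $T$, and let $W$ be the subrepresentation of $\rho$ generated by $e_\one$. Write $e_\one=\sum_\pi e_\pi$ as the sum of its nonzero isotypic components. The $\pi$ which occur are $\kappa$-atoms, and we call them the \emph{atoms of $\cC$}.

\begin{lemma}\label{cyclic}
Each $e_\pi$ generates an irreducible subrepresentation $W_\pi$, and $W=\bigoplus_\pi W_\pi$. The set $\Theta$ is the union of the sets of twists of the atoms of $\cC$. Either $\Theta$ is contained in one of the sets listed for $\kappa$ in Figure \ref{unions}, or $\kappa$ has order $3,5,6,7,14$ or $20$ and $\cC$ has only one atom.
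\end{lemma}

\begin{figure}[H]
\[
\begin{array}{|c|l|}\hline
\kappa&\text{Maximal sets of twists}\\\hline
1&\mu_4,\quad\mu_2\cup\mu_3,\quad\{\pm1,\zeta^{\pm1}\},\quad\{1\}\cup\eta_9\mu_3\\
-1&\mu_3,\quad\mu_4,\quad\{\pm1,\pm\omega\},\quad\{\pm1,\eta_4,\omega\},\quad\{1,\omega,\pm\eta_8\},\quad\{1,\eta_7,\eta_7^2,\eta_7^4\},\quad\{1\}\cup\eta_9\mu_3\\
\eta_8^2=\eta_{16}^4&\mu_4,\quad\{\pm1,\pm\eta_8\},\quad\{\pm1,\eta_8,\eta_8^2\},\quad\{1,\kappa,\pm\eta_{16}\},\quad\{1,-\kappa\}\cdot\{1,\omega\}\\
\eta_{16}^2&\{\pm1,\pm\eta_{16}\}\\
-\zeta^3&\{\pm1,\pm\zeta\},\quad\mu_5\setminus\{\zeta^3\}\\\hline
\end{array}
\]
\caption{Unions of sets of twists of $\kappa$-atoms with at most four elements}\label{unions}
\end{figure}

\begin{proof}
In an isotypic component $\pi\otimes\C^m$, the $t$-eigenvector $e_\pi$ is a pure tensor by Lemma \ref{atoms}. This gives the first claim. No coordinate of $se_\one\in W$ is zero, which gives the second. For the third, sort Figure \ref{atomfig} by $\kappa$ and form the unions with at most four elements.
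\end{proof}

\begin{lemma}\label{galois}
\begin{enumerate}
\item[(a)] The vectors $e_\pi$ have rational coordinates.
\item[(b)] If $\kappa^4=1$, then $h_\sigma e_\pi=\epsilon_\pi(\sigma)e_\pi$ for a sign character $\epsilon_\pi$ depending only on $\pi$. The category $\cC$ is integral if and only if its atoms all have the same sign character.
\item[(c)] Let $\theta\in\Theta$ and $b>0$. Suppose that for each atom $\pi$ of $\cC$ with twist $\theta$ there is a modular fusion category $\cD$, with the same $\kappa$ and at most four twists, such that $\pi$ is its only atom with twist $\theta$ and $f_Y\in b\,\Q^{\times2}$ for some $Y\in\cD_\theta$. Then $f_X\in b\,\Q^{\times2}$ for all $X\in\cC_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (M3), applying $\sigma$ to matrix entries preserves the image of $\rho$, so it permutes the isotypic projections. It fixes $s^2$ and every $P_\theta$. By Lemma \ref{atoms} it therefore fixes the projection belonging to an atom.

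(b) Since $\gamma^{24}=1$, we have $\sigma^2(\gamma)=\gamma$. So the real orthogonal matrix $h_\sigma$ preserves the line $P_1W_\pi=\C e_\pi$. The signs agree exactly when $h_\sigma e_\one=\pm e_\one$.

(c) The space $P_\theta W_\pi$ is a line. Computing in $\cD$ shows that $P_\theta sh_\sigma e_\pi=c_\sigma P_\theta se_\pi$, where $c_\sigma=\sigma(s_{\one Y})/s_{\one Y}=\sqrt b/\sigma(\sqrt b)$. Summing over $\pi$ gives $\sigma(s_{\one X})=c_\sigma s_{\one X}$, so $s_{\one X}\sqrt b\in\Q$.
\end{proof}

\begin{proposition}\label{compare}
Let $\cD$ be a Galois conjugate of $\cA_{n,k}$, of $\cC(\mathfrak{sl}_2,4)$, or of $\cF_\zeta\boxtimes\cB$ with $\cB$ Fibonacci or pointed of rank $2$ or $3$. If $\cC$ has the same $\kappa$ and the same atoms as $\cD$, then it has the same fusion rules. For $\cA_{n,k}$ it has the same modular data.
\end{proposition}

\begin{proof}
We first compare the spaces $W$. Either $\cD_1=\{\one\}$ and there is one atom, or $\kappa^4=1$, $|\cD_1|=2$ and $\cD$ is not integral. In the second case there are exactly two atoms $\pi,\pi'$. Their sign characters differ, and by Figure \ref{atomfig} their only common twist is $1$. In either category $e_\pi-e_{\pi'}=\pm h_\sigma e_\one$ for some $\sigma$. This is a signed basis vector other than $\pm e_\one$, so it is orthogonal to $e_\one$ and $\|e_\pi\|=\|e_{\pi'}\|$.

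In both cases there is therefore a unitary isomorphism of representations $\Phi:W_\cC\to W_\cD$ with $\Phi e_\one=e_\one$. Hence $D$ and the numbers $\sum_{X\in\cC_\theta}d_X^2=D\|P_\theta se_\one\|^2$ agree with those of $\cD$. The space $P_1W$ is spanned by the vectors $h_\sigma e_\one$ which it contains, and it contains $P_1se_\one$. So it is the whole $1$-eigenspace of $T$, and $\Phi$ matches $\cC_1$ with $\cD_1$ up to signs. For $\theta\neq1$, the space $P_\theta W$ is the line spanned by $P_\theta se_\one$.

Next we compare the other simple objects. This description of $W$ shows that the vector $y_2$ of \eqref{nuvec} lies in $W$ and is preserved by $\Phi$. So for $\theta\neq1$ the ratio $\nu_2(X)/d_X$ is constant on $\cC_\theta\cup\cD_\theta$. If $\cD_\theta$ contains a self-dual object, it follows that $|d_X|$ is constant there and $|\cC_\theta|=|\cD_\theta|$. Otherwise $\cD_\theta$ is a dual pair whose dimension $\delta$ is divisible by no rational integer greater than $1$ (see Example \ref{A}; in $\cF_\zeta\boxtimes\cB$ it is a unit). By Lemma \ref{galois}(c), $d_X=m_X\delta$ with $m_X\in\Q$ for $X\in\cC_\theta$, and so $m_X\in\Z$. As $\sum m_X^2=2$, the same conclusion holds.

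We can thus identify the two bases, up to signs and fixing $e_\one$, so that $T$ and $W$ coincide and $\Phi$ is the identity. It remains to compare $s$ on $W^\perp$, where a twist $\theta\neq1$ has multiplicity $|\cD_\theta|-1$.

If at most one twist occurs in $W^\perp$, it is a sum of characters by Lemma \ref{atoms}, and $s=t^{-3}$ on it. The same is true for $\cA_{3,9}$. There the two $t$-eigenvalues are twelfth roots of unity with ratio $\pm i$, whereas an irreducible two-dimensional representation with this ratio has level divisible by $8$.

The remaining cases are $\cA_{3,5}$ and $\cF_\zeta\boxtimes\cC(C_3,q)$. Here $W^\perp$ has dimension $2$ and a $t$-eigenvalue outside $\mu_{12}$, so it is irreducible and determined by its spectrum. The symmetric matrix of $s$ on $W^\perp$ is then determined up to the sign of its off-diagonal entry. Interchanging the two objects of one dual pair changes this sign.

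So the two $S$-matrices are conjugate by a diagonal matrix of signs. By the Verlinde formula the fusion coefficients agree up to sign, hence agree, and the signs define a $C_2$-grading. This grading is trivial for $\cA_{n,k}$, which has no nontrivial invertible object.
\end{proof}

\section{At most four twists}\label{four}

\begin{theorem}\label{main}
A modular fusion category $\cC$ has at most four distinct twists if and only if one of the following holds.
\begin{enumerate}
\item $\Theta=\mu_N$ with $N\in\{3,4\}$. In this case $\cC\boxtimes\cC^{\mathrm{rev}}\simeq\cZ(\Vect_G^\alpha)$ for a finite group $G$ of exponent dividing $N$.
\item $\cC$ is braided equivalent to a member of one of the families in Figure \ref{fam}.
\item $\cC$ is braided equivalent to one of the $103$ categories in Figure \ref{spor}.
\end{enumerate}
\end{theorem}

\begin{figure}[H]
\[
\begin{array}{|l|l||l|l|}\hline
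\cC&\Theta&\cC&\Theta\\\hline
\cE&\pm1&\cK_{\eta_8}\boxtimes\cE&\pm1,\pm\eta_8\\
\cC(C_3,q)\boxtimes\cE&\pm1,\pm\omega&\cI_{\eta_{16}}\boxtimes\cE&\pm1,\pm\eta_{16}\\
\cF_\zeta\boxtimes\cE&\pm1,\pm\zeta&\cM_2(C_3^{2m},q)&\pm1,\omega,\omega^2\\
\cC(C_4,q)\boxtimes\cE&\pm1,\pm\eta_8&\cM_3(\mathbb F_4^m,q)&\pm1,\omega,\omega^2\\\hline
\end{array}
\]
\caption{The infinite families. Here $m\geq1$ and $\cE$ is any elementary category; twists are shown for $\cE\neq\Vect$}\label{fam}
\end{figure}

\begin{figure}[H]
\[
\begin{array}{|l|c|c|}\hline
\cC&\#/\simeq&|\Theta|\\\hline
\cC(C_n,q),\ n=2,5,6,7,8,9&2,2,4,2,4,2&2,3,4,4,4,4\\
\cC(C_2,q)\boxtimes\cC(C_2,q')&3&3\\
\cZ(\Vect_{C_2^n}^\alpha),\ n=2,3,\ \alpha\text{ nontrivial on every }C_2&1,1&3\\
\cM_2(C_5,q)&2&4\\
\text{Galois conjugates of }\cC(\mathfrak{sl}_2,4),\ \cC(\mathfrak{so}_8,2)&4,4&4\\\hline
\cF_\zeta\boxtimes\cC(C_n,q),\ n=2,3&8,8&4\\
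\cF_\zeta\boxtimes\cC(C_5,q),\ q(1)=\zeta&4&4\\
\cF_\zeta\boxtimes\cF_{\zeta^{\pm1}}&6&3\\
\cF_\zeta\boxtimes\cF_{\zeta^2}&4&4\\
\cF_\zeta\boxtimes\cF_\zeta\boxtimes\cF_{\zeta^{\pm1}}&8&4\\\hline
\text{Galois conjugates of }\cA_{2,5},\ \cA_{2,7},\ \cA_{2,16},\ \cA_{3,4}&6,6,6,6&3,4,4,4\\
\text{Galois conjugates of }\cA_{3,5},\ \cA_{3,9},\ \cA_{5,5}&4,4,2&4\\\hline
\end{array}
\]
\caption{The sporadic categories}\label{spor}
\end{figure}

That these categories have the stated twists follows from Section \ref{prelim} and the descriptions below. The rest of this section shows that there are no others.

\subsection{Reduction to integer dimension}

\begin{proposition}\label{reduce}
If $|\Theta|\leq4$, then one of the following holds.
\begin{enumerate}
\item[(i)] $\cC$ has a Fibonacci factor.
\item[(ii)] $\cC$ has the modular data of a Galois conjugate of some $\cA_{n,k}$.
\item[(iii)] $\FP(\cC)\in\Z$, $\kappa^8=1$, and $\Theta$ is neither $\{\pm1,\eta_4,\omega\}$ nor $\{\pm1,\eta_8,\eta_8^2\}$.
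\end{enumerate}
\end{proposition}

We argue according to the order of $\kappa$, using the following criterion for (i).

\begin{lemma}\label{fib}
If all $d_X^2\geq1$ and some $d_X^2=\varphi^2$, then $\cC$ has a Fibonacci factor.
\end{lemma}

\begin{proof}
By (M1), $\FP(\cC)=D$, so $\FP(X)=\varphi$. Then $X\otimes X^*\cong\one\oplus Y$ with $Y$ self-dual of Frobenius--Perron dimension $\varphi<2$, hence simple. By dimensions $Y\otimes X\cong X\oplus a$ with $a$ invertible. So $Y\cong a\otimes X^*$, and $Y\otimes Y\cong Y\otimes Y^*\cong\one\oplus Y$. Every braiding on a Fibonacci category is nondegenerate.
\end{proof}

\subsubsection{$\kappa$ of order $3,5,6,7,14$ or $20$}

There is one atom. For the orders $3,6,7,14$, it is the atom of a conjugate of $\cA_{2,16},\cA_{2,7},\cA_{2,5},\cA_{3,4}$ respectively. For the orders $5$ and $20$, it is the atom of $\cF_\zeta\boxtimes\cB$ with $\cB$ one of $\cF_\zeta$, $\cF_{\zeta^2}$, $\cC(C_3,q)$, $\cC(C_2,q)$. Proposition \ref{compare} gives (ii) or (i).

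\subsubsection{$\kappa$ of order $8$}\label{ord8}

Each atom is the only atom of an Ising category. By Lemma \ref{galois}(c), $f_X$ is a rational square if $\theta_X=\pm1$, and twice a rational square otherwise. So (iii) holds, with $d_X\in\Z$ in the first case and $d_X\in\sqrt2\,\Z$ in the second.

\subsubsection{$\kappa$ of order $10$}

After conjugating, $\kappa=-\zeta^3$ with $\zeta=\zeta_5^2$, so that $\dim\cF_\zeta=\sqrt5\varphi$. Fix $\sigma$ with $\sigma(\sqrt5)=-\sqrt5$.

Suppose $\Theta\subseteq\{\pm1,\pm\zeta\}$. The possible atoms are those of $\cF_\zeta$ and of $\cF_\zeta\boxtimes\cE$, where $\cE$ has twists $1,-1,-1,-1$. Lemma \ref{galois}(c) gives $D\in\sqrt5\varphi\,\Q$ and $d_X\in\Z\cup\varphi\Z$. Since $d_{\hat\sigma\one}^2=D/\sigma(D)=\varphi^2$, Lemma \ref{fib} applies.

Otherwise $\Theta=\{\zeta^{-1},1,\zeta,\zeta^2\}$. The atom $\pi$ of $\cF_{\zeta^2}^{\boxtimes3}$ occurs, and the only other possible atom is that of $\cF_\zeta$. Let $\beta$ and $\alpha$ be the entries $s_{\one\one}$ of these two categories, respectively. As $\tau_1/D=\zeta^2/(\zeta-1)$ for $\cF_\zeta$,
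\[
\alpha^{-2}=\sqrt5\varphi,\qquad\beta/\alpha=(\zeta-1)/(\zeta^2-1)^3=1-3\varphi/\sqrt5 .
\]
Write $3e_\pi=\sum_{X\in\cC_1}u_Xe_X$, with $u_X\in\Q$ by Lemma \ref{galois}(a). Then $u:=u_\one=3\|e_\pi\|^2$ lies in $(0,3]$, and $\sum u_X^2=3u$. From $P_1se_\one=\alpha e_\one+(\beta-\alpha)e_\pi$ we obtain
\[
D=5\sqrt5\varphi^{-1}z^{-2}\quad\text{with }z=\tfrac12(5-\sqrt5)-u,\qquad f_X=5\sqrt5\varphi^{-1}u_X^{-2}\quad(X\in\cC_1\setminus\{\one\}).
\]
The permutation $\hat\sigma$ exchanges $\cC_1$ and $\cC_\zeta$, as it does in $\cF_\zeta$. For the other two twists apply Lemma \ref{galois}(c) to $\cF_\zeta\boxtimes\cC(C_5,q)$ with $q(1)=\zeta$. Altogether
\begin{equation}\label{fX}
f_X=5\sqrt5\varphi^{\pm1}n_X^2\qquad(X\neq\one,\hat\sigma\one)
\end{equation}
with $n_X\in\Q_{>0}$, and both signs occur. Since $f_X$ is an algebraic integer, $n_X\in\Z$.

By (M2), $z=\pm\varphi^m5^{-l/2}$ with $m,l\in\Z$. Let $F_m,L_m$ be the Fibonacci and Lucas numbers. The identity $z-\sigma(z)=-\sqrt5$ gives $|F_m|=5^{l/2}$ if $l$ is even, and $|L_m|=5^{(l+1)/2}$ if $l$ is odd. The numbers $F_m$ and $m$ have the same $5$-adic valuation, so in the first case $|F_m|\leq|m|$ and $|m|\in\{1,2,5\}$. No Lucas number is divisible by $5$, so in the second case $|m|=1$. Hence $|5-2u|=|z+\sigma(z)|\in\{1,3,11/5,5\}$, and
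\[
u=1,\ 2,\ 3,\ 7/5,\qquad D=5\sqrt5\varphi^3,\ \ 5\sqrt5\varphi,\ \ 5\sqrt5\varphi^{-3},\ \ 125\sqrt5\varphi^9\quad\text{respectively}.
\]

In the first three cases all $n_X=1$, since $f_X$ divides $D$. Lemma \ref{fib} then applies to $\cC$, or to its conjugate when $u=3$.

In the last case $n_X\in\{1,5\}$ and $D$ is the largest of the $f_X$. So the Frobenius--Perron dimensions of nontrivial simple objects lie in $\{\varphi^4,\varphi^5,5\varphi^4,5\varphi^5,\varphi^9\}$. As $\sum_{X\neq\one}u_X^2=56/25$, some $n_X$ equals $5$, and $X$ or $\hat\sigma X$ has Frobenius--Perron dimension $\varphi^4$. Tensoring this object with its dual gives $\varphi^8=1+a\varphi^4+b\varphi^5$ with $a,b\in\Z_{\geq0}$. But the only rational solution is $a=-3$, $b=6$. So this case does not occur.

\subsubsection{$\kappa^4=1$}

If $\Theta$ is $\{\pm1,\eta_4,\omega\}$, $\{\pm1,\eta_8,\eta_8^2\}$ or $\{1,\omega,\pm\eta_8\}$, then $\Theta$ determines $\kappa$ and the atoms. They are those of a conjugate of $\cA_{3,9}$, $\cA_{3,5}$ or $\cC(\mathfrak{sl}_2,4)$ respectively, and Proposition \ref{compare} gives (ii) or (iii).

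For all other $\Theta$ we may assume that $\cC$ is not integral. Then $N$ divides neither $4$ nor $6$, and $\cC$ has atoms with different sign characters. Each of the sets $\{1\}\cup\eta_9\mu_3$, $\{\pm1,\pm\eta_8\}$ and $\{1,\kappa,\pm\eta_{16}\}$ admits at most two $\kappa$-atoms. When there are two, they occur together in an integral category, namely $\cC(C_9,q)$, $\cC(C_4,q)\boxtimes\cZ(\Vect_{C_2})$ or $\cC(C_8,q)$, so their signs agree. By Figure \ref{unions}, the only case left is $\kappa=1$ and $\zeta\in\Theta\subseteq\{\pm1,\zeta^{\pm1}\}$. We may take $\zeta=\zeta_5$.

One atom $\pi$ is that of $\cC(C_5,q)$ with $q(1)=\zeta$. The others have level $1$ or $2$ and trivial sign character. Put $e'=e_\one-e_\pi$. Then $e'-e_\pi=\epsilon e_J$ for a sign $\epsilon$ and a self-dual object $J=\hat\sigma\one\neq\one$. Hence $2e'=e_\one+\epsilon e_J$ and $2e_\pi=e_\one-\epsilon e_J$. With $a=\langle se',e'\rangle$ and $b=\langle se_\pi,e_\pi\rangle=1/(2\sqrt5)$, we have
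\[
s_{\one\one}=s_{JJ}=a+b,\qquad\epsilon s_{\one J}=a-b,\qquad\epsilon s_{JX}=s_{\one X}\quad(X\in\cC_{\pm1}\setminus\{\one,J\}).
\]
Let $n\in\{2,4\}$, $b_2=-b$ and $b_4=b$. We have $sT^nse'=e'$. In $\cC(C_5,q)$ all coordinates of $sT^nse_\one$ have modulus $1/\sqrt5$, and the coordinate at $\one$ is $2b_n$. Therefore
\[
y_n=\frac{(\frac12+b_n)^2}{a+b}\,e_\one+\frac{(\frac12-b_n)^2}{a-b}\,\epsilon e_J+(P_\zeta+P_{\zeta^{-1}})se_\pi .
\]
The last term lies in $W_\pi$, which is orthogonal to $e'$ and to $e_X$ for $X\in\cC_{\pm1}\setminus\{\one,J\}$. Let $K_n$ be the sum of the two fractions. For these $X$, \eqref{nuvec} gives
\begin{equation}\label{Kn}
\nu_n(X)=K_ns_{\one X},\qquad1+\epsilon\nu_2(J)=2aK_2,\qquad K_2=\frac{12a+2}{20a^2-1},\quad K_4=\frac{12a-2}{20a^2-1}.
\end{equation}
So $aK_2\in\{0,1\}$, that is, $a\in\{0,-1/6,1/2,-1/4\}$.

If $a=0$, then $se'$ and $se_\pi$ have disjoint supports. So $\sigma(s_{\one X})=\pm s_{\one X}$ for all $\sigma$ and $X$, and (iii) holds. If $a=-1/6$, then $D=45\varphi^4$, contrary to (M2). Finally, $2a$ is a convex combination of $1$ and $-1/2$, the values of $\langle sv,v\rangle$ for a unit vector $v$ of twist $1$ in the atoms of level $1$ and $2$. So $a=1/2$ and $a=-1/4$ mean that $\cC$ has the atoms of $\cF_\zeta\boxtimes\cF_{\zeta^{-1}}$ and of $\cA_{5,5}$, respectively. Proposition \ref{compare} completes the proof of Proposition \ref{reduce}.

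\subsection{Integer dimension}\label{intsec}

Suppose $\FP(\cC)\in\Z$, and give $\cC$ positive dimensions. Alternatives (i) and (ii) are impossible, so (iii) holds for this spherical structure. By Figure \ref{unions} and (M2), $D$ has at most two prime divisors. Hence $\cC$ is solvable \cite[Theorem 1.6]{ENO11}, and its core is pointed or is the product of a pointed category and an Ising category \cite[Theorem 1.1]{Nat}. Unless $\Theta$ contains both $-1$ and some $\eta_{16}$, the core is therefore $\cC(A,q)$. We use the notation of Section \ref{gauge}; thus $A$ has no nonzero $G$-stable isotropic subgroup.

We also use \cite[Theorem 1.3]{DGNO07}: an integral category of dimension $p^{2n}$, $p$ prime, with $\tau_1>0$ is a twisted double of a $p$-group. Together with Example \ref{elem}, the following cases cover every union of atoms allowed by (iii).

\subsubsection{$\Theta=\mu_3$, $\mu_4$ or $\{1,\pm i\}$}

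In the first two cases the result just quoted applies to $\cC\boxtimes\cC^{\mathrm{rev}}$, and (G1) bounds the exponent of the group.

In the third case $\kappa=1$, so $\tau_1=\sum_{X\in\cC_1}d_X^2$ is a positive integer and $D=\tau_1^2$. Hence $\cC\simeq\cZ(\Vect_G^\alpha)$, and $G=C_2^n$ by (G1). The twists in degree $g\neq1$ are $\pm i$ exactly when $\alpha|_{\langle g\rangle}$ is nontrivial. The indicator function of $\mathbb F_2^n\setminus\{0\}$ has degree $n$. By (G5), such an $\alpha$ exists exactly when $n\leq3$, and it is unique. For $n=1$ the double is $\cC(C_2,q)\boxtimes\cC(C_2,\bar q)$.

\subsubsection{$\Theta=\{1,\eta_4\}$, $\{1,\omega\}$, $\{\pm1,\eta_4\}$, $\{1,\eta_4\}\cdot\{1,\omega\}$ or $\{1,\eta_7,\eta_7^2,\eta_7^4\}$}

There is one atom, and it is the atom of a metric group of order $2,3,4,6,7$ respectively. So $\cC$ is integral of this dimension. It is pointed because $d_X^2$ divides $D$. In dimension $4$ the twists force $\cC\simeq\cC(C_2,q)^{\boxtimes2}$.

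\subsubsection{$\Theta=\{1\}\cup\eta_9\mu_3$}

If $A\neq0$, the $3$-group $G$ fixes an element of order $3$. Its twist lies in $\mu_3\cap\Theta=\{1\}$, which is impossible. So $A=0$, and $G$ has exponent $3$ by (G1). A metric $3$-group is an orthogonal sum of cyclic ones, so the only nontrivial one with twists in $\Theta$ is $C_9$. Twisted doubles of $C_3$ and $C_3^2$ are pointed. Hence $G$ has no subgroup $C_3^2$, so $G=C_3$ and $\cC\simeq\cC(C_9,q)$.

\subsubsection{$\Theta=\{\pm1,\pm\omega\}$}

By (G1), $G$ is a $2$-group. The $3$-part of $A$ is nontrivial by (M2) and has twists $1,\omega$, so it is $C_3$. As $\cC$ is integral, (G2) shows that $G$ fixes it. By (G3), $\cC\simeq\cC(C_3,q)\boxtimes\cE$ with $\dim\cE$ a power of $2$. The twists of $\cE$ are then $\pm1$, so $\cE$ is elementary.

\subsubsection{$\zeta\in\Theta\subseteq\{\pm1,\zeta^{\pm1}\}$ or $\eta_8\in\Theta\subseteq\{1,\omega,\pm\eta_8\}$}

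Again $G$ is a $2$-group. Any pointed $\cC[H]$ has odd dimension. In the first case its $5$-part is nontrivial, so a nontrivial $2$-part would give the twist $-\zeta$. In the second, $q(x)=\pm\eta_8$ would give $q(2x)=-1$. Thus $|A|$ is odd, and $G$ acts faithfully on $A$ by (G2).

The twists now force $A=C_5$ or $A=C_3$ respectively, and $G\leq\{\pm1\}$. By Example \ref{M}, the first case gives $\cC(C_5,q)$ and $\cM_2(C_5,q)$. The second gives four categories, one for each set $\{1,\omega,\pm\eta_8\}$. These must be the conjugates of $\cC(\mathfrak{sl}_2,4)$.

\subsubsection{$\Theta=\mu_2\cup\mu_3$}

There is no twist of order $6$. Let $\{p,\ell\}=\{2,3\}$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] If a gauging of a metric $p$-group $B$ by $\langle g\rangle\cong C_\ell$ has twists in $\Theta$, then $B^g=0$.
\end{itemize}
Indeed, $B^g$ is nondegenerate by coprimality, so by (G3) it gives a factor of the gauging. The complementary factor has a twist of order $\ell$ by (M2). If $B^g\neq0$, this produces a twist of order $6$.

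We claim that, for one choice of $(p,\ell)$, there is a normal subgroup $K<G$ of index $\ell$ with $\dim\cC[K]$ a power of $p$. Elements of $G$ have order at most $3$. By \cite{Neu}, either $G$ has prime power order or it is a Frobenius group whose kernel is a Sylow subgroup and whose complement has prime order. If $A=0$, both primes divide $|G|$, and we take $K$ to be the kernel.

Otherwise $A$ is a nontrivial $p$-group for some $p$, and $\ell$ divides $|G|$. By $(*)$ a Sylow $\ell$-subgroup acts freely on $A\setminus\{0\}$. It thus contains no $C_\ell^2$, and so has order $\ell$. Therefore the Sylow $p$-subgroup is normal of index $\ell$ unless $G=S_3$ and $p=2$. In that case $G$ acts faithfully on $A$. For an involution $g$, the category $\cC[g]$ has twists $\pm1$ but is not pointed by (G2), contrary to Example \ref{elem}. This proves the claim.

So $\cC$ is a gauging of $\cB=\cC[K]$ by $C_\ell$. We show that $\cB$ is pointed. For $p=2$ this is Example \ref{elem}. For $p=3$, the category $\cC$ is $C_2$-graded, and twists in nontrivial degree lie in $\Theta\cap-\Theta=\mu_2$. Let $X$ be simple of trivial degree. With $\mathbb P_X$-probability $1/2$ both $Y$ and $Z$ have nontrivial degree, so
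\[
\nu_2(X)/d_X\geq\tfrac12-\tfrac14 .
\]
Thus $X$ is self-dual and $d_X\leq4$. A noninvertible simple object of $\cB$ has dimension at least $3$, so it is the full image of such an $X$ and is self-dual. This is impossible in an integral category of odd dimension \cite[Corollary 8.2]{NS07}.

By $(*)$, $\cC$ is one of the gaugings in Example \ref{M}, with $\lambda^\ell=1$ and an elementary abelian $p$-group. If $\ell=2$, then $\kappa=1$ by \eqref{lam}, which says that this $3$-group has even rank. If $\ell=3$, then $g$ makes the group a vector space over $\mathbb F_4$. The invariant quadratic form comes from a nondegenerate Hermitian form, which is unique. We obtain $\cM_2(C_3^{2m},q)$ and $\cM_3(\mathbb F_4^m,q)$.

\subsubsection{$\eta\in\Theta\subseteq\{1,\kappa,\pm\eta\}$ with $\eta=\eta_{16}$ and $\kappa=\eta^4$}

Here $G$ is an elementary abelian $2$-group, and $A$ is a $2$-group, nonzero since $\kappa\neq1$. Some $x\in A$ of order $2$ is fixed by $G$. It is not isotropic, so $q(x)=\kappa$. The orthogonal complement of $x$ has twists in $\Theta\cap\kappa^{-1}\Theta=\{1\}$. Hence $A=C_2$.

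For $g\neq1$, the category $\cC[g]$ is pointed of dimension $8$ and has the twists $\pm\eta$, so its group is $C_8$. Thus the preimage of $\langle g\rangle$ in $\Gamma$ is $C_4$. So $\Gamma$ has exponent $4$ and a unique involution, and is $C_4$ or $Q_8$. The first gives $\cC(C_8,q)$.

For $Q_8$ the class in $H^2(C_2^2,C_2)$ is unique. By (G4) and (G5), at most one gauging has $\theta^2=\eta^2$ in all nontrivial degrees. The category $\cC(\mathfrak{so}_8,2)$ has dimension $32$ and twists $1,-i,\pm\zeta_{16}^7$, so its conjugates realize all four possibilities.

\subsubsection{$\Theta\subseteq\{\pm1,\pm\eta\}$ with $\eta=\eta_{16}$ and $\kappa=\eta^2$}

In this case and the next, call a simple object \emph{even} if its twist is $\pm1$, and \emph{odd} otherwise. By the dimensions found in Section \ref{ord8}, parity is a grading. So $\nu_2(X)=d_X$ for even $X$ by \eqref{nu}, and the even objects form an elementary abelian $2$-group of order $D/2$. Its centralizer has dimension $2$, and is therefore its radical. A complement to the radical spans an elementary factor $\cE$. The other factor has dimension $4$ and is not pointed, so it is an Ising category.

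\subsubsection{$\Theta\subseteq\{\pm1,\pm\eta\}$ with $\eta=\eta_8$ and $\kappa=\eta^2$}

The two possible atoms have the same sign character, so $\cC$ is integral. Let $p_X$ be the $\mathbb P_X$-probability that $Y$ and $Z$ have the same parity. Then
\begin{equation}\label{par}
\nu_2(X)=d_Xp_X .
\end{equation}
So tensoring with a non-self-dual simple object always reverses parity, and even objects are self-dual. A simple object which always preserves parity is invertible.

If $x$ is odd and invertible, then $x^2$ has twist $-1$, so $x$ has order $4$ and generates a factor $\cC(C_4,q)$. The other factor has twists in $\Theta\cap\eta^{-1}\Theta=\mu_2$ and is elementary. We may therefore assume that all invertible objects are even. After removing an elementary factor, we may also assume that $\cC_{\mathrm{pt}}$ is symmetric. We show that $\cC\simeq\cK_{\pm\eta}$.

By (G1), $G$ is an elementary abelian $2$-group. The core has an odd object $x$ since $\kappa\neq1$, so $A=\langle x\rangle\oplus C_2^{2m}$ as above. Put $f=2x$. If $m>0$, then $G$ fixes a nonzero class in $A[2]/\langle f\rangle$, hence also its unique isotropic representative, which is impossible. So $A=C_4$, and $G$ acts trivially on it by (G2).

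Let $Y\in\cC$ be a simple object lying over $x$. It is not self-dual, so it reverses parity. The summands of $Y\otimes Y$ preserve parity, so they are invertible, and they lie over $f$. Thus the simple objects over $\{0,f\}$ form a group $H\supset\widehat G$ of order $2|G|$, and $|H|^2=D$. As $\cC_{\mathrm{pt}}$ is symmetric, it is spanned by $H$ and equals its centralizer $\cC_{\mathrm{ad}}$.

Consequently each component of the universal grading, by $\widehat H$, is a single $H$-orbit. So parity, dimension and $p_X$ depend only on the degree $u$ of $X$. Let $y$ be the degree of $Y$; the annihilator of $\widehat G$ is $\{0,y\}$. We have $p_u+p_{u+y}=1$, and $p_u\leq1/2$ for $u\neq0$ by \eqref{par}. Hence simple objects of degree $u\notin\{0,y\}$ are self-dual of dimension $2$. Such $u$ exist since $G\neq1$. A product of simple objects of degrees $u$ and $u+y$ is self-dual of dimension $4$, and its summands are neither self-dual nor invertible. So $d_Y=2$, and $Y\otimes Y^*$ is the sum of a subgroup $K\leq\widehat G$ of order $4$.

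If $K\neq\widehat G$, some odd object $Z$ of degree outside $\{0,y\}$ centralizes $K$. Then $|S_{YZ}|^2=4d_Z^2$, and $S_{YZ}$ is real since $Z$ is self-dual. But all summands $U$ of $Y^*\otimes Z$ are even, so
\[
S_{YZ}=(\theta_Y\theta_Z)^{-1}\sum_UN_{Y^*Z}^Ud_U\theta_U\in i\Z .
\]
This contradiction shows that $G=C_2^2$.

Each $\cC[g]$ is pointed, hence a product of $\cC(C_4,q)$ and an elementary category. So $\Gamma$ has exponent $4$ and splits over every $\langle g\rangle$. Such a class in $H^2(C_2^2,C_4)$ is determined by the commutator of two generators, which is $0$ or $f$. The class is nontrivial because $Y$ is not invertible, so it is unique. By (G4) and (G5), at most one of the resulting gaugings has all $\theta^2\in\{1,\eta^2\}$. Thus $\cC$ is determined by its core, and hence by its central charge $\pm\eta$. It must be the category of Example \ref{K}.

\subsection{Completion of the proof}

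By Proposition \ref{reduce}, Section \ref{intsec} and Proposition \ref{recog}, it remains to treat $\cC\simeq\cF_\zeta\boxtimes\cD$. By induction on the rank, the theorem holds for $\cD$. We have $\Theta=\Theta_\cD\cup\zeta\Theta_\cD$. This has at most four elements exactly when $|\Theta_\cD|\leq2$ or $\Theta_\cD$ is a three-term geometric progression of ratio $\zeta$.

In the first case $\cD$ is elementary, Fibonacci, or pointed of rank $2$ or $3$. In the second it is $\cC(C_5,q)$ with $q(1)=\zeta$, or a product of two categories from $\{\cF_\zeta,\cF_{\zeta^{-1}}\}$. These give the entries of Figures \ref{fam} and \ref{spor} with a Fibonacci factor. The categories counted in Figure \ref{spor} are distinguished by their fusion rules and twists, once invertible objects are given dimension $1$. Theorem \ref{main} is proved.\qed

\begin{corollary}\label{prime}
The categories $\cM_2(C_3^{2m},q)$ and $\cM_3(\mathbb F_4^m,q)$ are prime and have $N=6$. With finitely many exceptions, they are the only prime modular fusion categories with $|\Theta|\leq4$ and $\Theta\neq\mu_N$.
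\end{corollary}

\begin{proof}
In a nontrivial factorization, one factor has the twist $-1$. The other then has twists in $\Theta\cap-\Theta=\mu_2$, and so also has the twist $-1$. This forces $\Theta=\mu_2$, a contradiction. The second claim follows from Theorem \ref{main}.
\end{proof}

\begin{note}\label{corr}
For three twists, Theorem \ref{main} agrees with the table of \cite[Theorem 5.3]{Sch} after two adjustments. The four categories $\cF_\zeta\boxtimes\cF_\zeta$, with twists $1,\zeta,\zeta^2$, must be added. Also, two of the six categories counted there under $C_4$ are $\cC(C_2,q)^{\boxtimes2}$.
\end{note}

\appendix
\section{Recognizing the categories $\cA_{n,k}$}\label{app}

Recognizing type $A$ categories through a Hecke relation goes back to Kazhdan and Wenzl \cite{KW}; see also \cite{MPS,FRM}. Our categories do not contain the vector representation, so we first construct it in a larger category.

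\begin{proposition}\label{recog}
A modular fusion category $\cC$ with the modular data of one of the seven categories $\cA_{n,k}$ is braided equivalent to it.
\end{proposition}

\begin{proof}
Dimensions in $\cC$ are positive. Put $v=\exp(\pi i/(n+k))$ and $[n]=(v^n-v^{-n})/(v-v^{-1})$. Let $X\in\cC$ correspond to the adjoint representation. It generates $\cC$, with $d_X=[n]^2-1>1$ and $\theta_X=v^{2n}\neq1$.

\emph{Step 1: rotation eigenvalues.} Since $k\geq4$, the square of the adjoint representation of the quantum group is semisimple along the whole arc from $1$ to $v$, with the classical decomposition. For $j\leq4$ the trace of the finite order rotation on $\Hom(\one,X^{\otimes j})$ is constant along this arc. So in $\cC(\mathfrak{sl}_n,k)$,
\[
\nu_j(X)=\int_{\mathrm{SU}(n)}(|\mathrm{tr}\,g^j|^2-1)\,dg=\min(j,n)-1 .
\]
The summands of $X\otimes X$ remain simple and distinct in $\cA_{n,k}$, except that the two non-self-dual summands become isomorphic in $\cA_{5,5}$. This changes only $\nu_4$, and \eqref{Kn} with $a=-1/4$ gives $\nu_4(X)=5\nu_2(X)=5$ there. By \eqref{nu} the same indicators hold in $\cC$.

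Thus $\nu_2(X)=1$, and rotation is trivial on $\Hom(\one,X^{\otimes3})$, which has dimension $1,2,2$ for $n=2,3,5$. Let $r$ be the rotation on $E=\Hom(\one,X^{\otimes4})$. For $n=2,3,5$ we have $\dim E=3,8,11$ and $\mathrm{tr}\,r=1,2,5$. Also $\mathrm{tr}\,r^2=\nu_2(X\otimes X)$ is at most the number of self-dual summands, which is $3,4,7$. So the $(-1)$-eigenspace $E_-$ satisfies
\[
\dim E_-=\tfrac14(\dim E+\mathrm{tr}\,r^2-2\,\mathrm{tr}\,r)\leq1,\ 2,\ 2 .
\]

\emph{Step 2: an algebra.} Let $\ev:X\otimes X\to\one$ be the evaluation, and identify $E$ with $\Hom(X^{\otimes3},X)$. Every $m:X\otimes X\to X$ is rotation invariant, so its associator lies in $E_-$. So does the nonzero morphism $\id\otimes\ev-\ev\otimes\id$. Modulo this morphism the associator vanishes for $n=2$, and is given by at most one quadratic form on $\C^2$ for $n=3,5$. Hence there are $m\neq0$ and $c\in\C$ with
\[
m(m\otimes\id)-m(\id\otimes m)=c\,(\id\otimes\ev-\ev\otimes\id).
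\]

Suppose $c=0$. Choose a section $\delta$ of $m$ and put $F=(\id\otimes m)(\delta\otimes\id)$. Then $mF=m$, so $F$ is not nilpotent. By associativity each power of $F$ has the form $(\id\otimes m)(\delta'\otimes\id)$. It has trace zero, because the partial trace of $m$ is a morphism $X\to\one$. As dimensions are positive, $F$ is nilpotent, a contradiction.

So $c\neq0$, and the product $(c\,\ev,m)$ makes $R=\one\oplus X$ a connected symmetric Frobenius algebra. Its coproduct followed by its product is a bimodule endomorphism, hence a scalar, and this scalar is $\dim R\neq0$. So $R$ is separable.

\emph{Step 3: the vector representation.} Use the braiding to regard $U\otimes R$ as an $R$-bimodule. Bimodule maps $U\otimes R\to R$ correspond to central morphisms $U\to R$. The inclusion of $X$ is not central, since $m\,c_{X,X}^2=\theta_X^{-1}m\neq m$. So the tensor functor $\cC\to{}_R\cC_R$ is fully faithful, and by dimensions it is an equivalence. Thus $\cC_R$ is an invertible module category \cite[Proposition 4.2]{ENO10}.

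It generates a finite cyclic subgroup $G=\langle g\rangle$ of the Picard group of $\cC$. As $\cC$ has no nontrivial invertible objects and $H^4(G,\C^\times)=0$, there is a braided $G$-crossed extension with $\cG_g=\cC_R$ \cite[Theorem 7.12]{ENO10}. Its equivariantization $\widehat\cC$ is pseudo-unitary, and we give it positive dimensions. Objects of $\cG_g$ are fixed by $g$, so the simple object $R\in\cC_R$ lifts to a simple $V\in\widehat\cC$. Then $V\otimes V^*\cong\one\oplus\widehat X$ with $\widehat X$ lifting $X$, and $d_V=[n]$.

The algebra $\mathrm{End}(V\otimes V)$ has dimension $2$. So $\lambda^{-1}c_{V,V}-\lambda c_{V,V}^{-1}=z\,\id$ for some scalars $\lambda\neq0$ and $z$. Put $a=\theta_V/\lambda$. Rotating the relation shows that the double braiding on $\widehat X\subset V\otimes V^*$ is $\lambda^{-2}$, so $a^2=\theta_X=v^{2n}$. Changing the signs of $\lambda$ and $z$ if needed, we have $a=v^n$. A partial trace gives $a-a^{-1}=zd_V$, so $z=v-v^{-1}$.

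\emph{Step 4: the equivalence.} We obtain a tensor functor from the oriented HOMFLY skein category with parameters $(v^n,v-v^{-1})$ to $\widehat\cC$, sending the crossing to $\lambda^{-1}c_{V,V}$. The nonzero morphism spaces of the skein category are identified with Hecke algebras by braiding and duality. The standard functor from it to tilting modules for $U_v(\mathfrak{gl}_n)$ is therefore full \cite{DPS}, with kernel generated by the antisymmetrizer on $n+1$ strands \cite{Har}.

This antisymmetrizer is an idempotent of trace zero, so it vanishes in $\widehat\cC$. Hence our functor descends to the summands of mixed tensor powers of the vector representation. Indecomposable tilting modules outside the fundamental alcove have dimension zero, so they also map to zero, and the functor descends to the semisimplification.

On objects of degree zero the powers of $\lambda$ cancel. Forgetting the equivariant structure, we get a ribbon functor $\cC(\mathfrak{sl}_n,k)_{\mathrm{ad}}\to\cC$. It is dominant because $X$ generates $\cC$. So it is a modularization, and $\cC\simeq\cA_{n,k}$ by the uniqueness of modularizations \cite{Bru}.
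\end{proof}

\end{document}
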